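\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iu}{\mathrm{i}}

\title{The Codimension Conjecture for Self-Attention Dynamics\\ via a Low-Temperature Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geshkovski, Letrouit, Polyanskiy, and Rigollet proved that, if the value matrix has a dominant positive eigenvalue, rescaled tokens of a self-attention model approach at most three parallel hyperplanes. They conjectured that the tokens in fact approach at most three parallel subspaces of codimension $k$, where $k$ counts the eigenvalues with positive real part. We show that the conjecture is false as stated, and we prove it for generic weights and generic prompts that occupy both outer hyperplanes. For generic weights and every prompt, the tokens of each outer hyperplane converge exponentially fast to a single subspace of codimension $k$. If both outer hyperplanes are occupied, the same holds for the middle one outside a null set of prompts. The proof treats the growth of the tokens as a cooling schedule. A quantitative Laplace principle yields almost conserved quantities, which force clusters to widen only polynomially, and a covariance formula for the divergence of the attention field rules out the remaining trajectories. Our two counterexamples are robust: one holds on an open set of weights, the other on an open set of prompts.
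\end{abstract}

\section{Introduction}

Self-attention is the mechanism by which a transformer~\cite{vaswani} lets tokens exchange information. One of its basic effects is that token representations lose diversity with depth. How many directions are lost, and how this number depends on the weights, is a natural question for the theory of these models.

Following \cite{sander,emergence}, we regard depth as time and consider $n$ tokens $x_1,\dots,x_n\in\R^d$, $d\geq2$, that evolve according to
\begin{equation}\label{eq:SA}
\dot x_i=Vm_i,\qquad m_i:=\sum_{j=1}^nP_{ij}x_j,\qquad
P_{ij}:=\frac{e^{L_{ij}}}{\sum_{l=1}^ne^{L_{il}}},\qquad L_{ij}:=\ip{Qx_i}{Kx_j}.
\end{equation}
The query, key, and value matrices $Q,K,V$ are fixed. We write $B:=Q^\top K$, so that $L_{ij}=\ip{x_i}{Bx_j}$, and we call the initial datum $X=(x_1(0),\dots,x_n(0))$ the \emph{prompt}. The vector field is smooth and grows at most linearly. Its flow $\Phi_t$ is therefore a diffeomorphism of $(\R^d)^n$ for every $t\in\R$.

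\paragraph{Mathematical setting.}
Since tokens typically grow exponentially, clustering is formulated in \cite{emergence} for the rescaled tokens $z_i(t):=e^{-tV}x_i(t)$. A triple $(Q,K,V)$ is called \emph{good} if $V$ has a simple eigenvalue $\lambda>0$ that exceeds all other eigenvalues in modulus, and if a corresponding unit eigenvector $\varphi$ satisfies $\ip{\varphi}{B\varphi}>0$. For good triples, \cite[Theorem~4.2]{emergence} shows that the $z_i$ approach at most three parallel hyperplanes. On the basis of simulations, the same paper proposes a much stronger collapse.

\begin{conjecture}[{Codimension conjecture, \cite[Conjecture~4.3]{emergence}}]\label{conj}
Let the triple be good, and let $k$ be the number of eigenvalues of $V$ with positive real part. Then there are at most three parallel affine subspaces of codimension $k$ such that the distance from each $z_i(t)$ to one of them tends to zero as $t\to\infty$.
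\end{conjecture}

To describe the hyperplanes, let $\varphi^*$ be the linear functional with $\varphi^*\circ V=\lambda\varphi^*$ and $\varphi^*(\varphi)=1$. Each $\varphi^*(z_i(t))$ has a limit (Lemma~\ref{lem:three}). We let $I_+$, $I_-$, and $I_0$ be the sets of indices for which this limit is positive, negative, and zero. The tokens in $I_\pm$ approach the two \emph{outer} hyperplanes, and those in $I_0$ approach the \emph{middle} one.

Let $\Pi_+$ be the spectral projection of $V$ for the eigenvalues with positive real part, and let $\gamma>0$ be the smallest of these real parts. The subspace $\mathcal E:=\ker\Pi_+$ has codimension $k$.

\paragraph{Main contributions.}
Our low-temperature viewpoint follows the analysis of mean-field transformers on the sphere by Alcalde, Bungert, Riedl, and Roith~\cite{abrr}. System \eqref{eq:SA} has no temperature parameter, but the size $e^{\lambda t}$ of the queries plays the role of an inverse temperature. This leads to the following results.
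\begin{itemize}[leftmargin=20pt,itemsep=0pt]
\item For generic weights and every prompt, an upgrade from codimension $1$ to codimension $k$ on both outer hyperplanes, with an exponential rate.
\item For generic weights, a proof of Conjecture~\ref{conj} for every prompt with $I_0=\emptyset$, and for almost every prompt with $I_+\neq\emptyset$ and $I_-\neq\emptyset$.
\item An open set of weights for which some prompt has $d$ distinct limit subspaces, for each $d\geq4$.
\item A good triple with $k=3$ and an open set of prompts for which even codimension $2$ is not reached.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:main} states and discusses the results, and Section~\ref{sec:related} relates them to earlier work. Section~\ref{sec:proof} proves the positive results from auxiliary statements whose proofs are given in Appendix~\ref{app}. Section~\ref{sec:counter} constructs the counterexamples, and Section~\ref{sec:concl} concludes.

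\section{Main results}\label{sec:main}

We work with two assumptions on the weights. The bracket $\ip{\cdot}{\cdot}$ is extended bilinearly to $\C^d$.

\begin{assumption}\label{asm:good}
The triple $(Q,K,V)$ is good.
\end{assumption}

\begin{assumption}\label{asm:nondeg}
Every eigenvector $\psi\in\C^d$ of $V$ with nonzero eigenvalue satisfies $\ip{\varphi}{B\psi}\neq0$ and $\ip{\psi}{B\varphi}\neq0$.
\end{assumption}

Below, constants $C,c>0$ may depend on the weights and the prompt, but never on time.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{asm:good} and~\ref{asm:nondeg} hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every prompt there are $\xi_+,\xi_-\in\R^d$ such that, for all $t\geq1$ and $i,j\in I_\pm$,
\[
|x_i(t)-x_j(t)|\leq Ct^{d-1}
\qquad\text{and}\qquad
\operatorname{dist}\bigl(z_i(t),\xi_\pm+\mathcal E\bigr)\leq Ct^{2d-2}e^{-\gamma t}.
\]
\item There is a Lebesgue null set $\mathcal N\subset(\R^d)^n$ such that, for every prompt outside $\mathcal N$ with $I_+\neq\emptyset$ and $I_-\neq\emptyset$, all $t\geq1$, and all $i\in I_0$,
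\[
|x_i(t)|\leq Ct^{2d-1}
\qquad\text{and}\qquad
\operatorname{dist}\bigl(z_i(t),\mathcal E\bigr)\leq Ct^{3d-2}e^{-\gamma t}.
\]
\end{enumerate}
\end{theorem}

Whether the hyperplanes are occupied can often be read off the prompt. Write $x^\perp:=x-\varphi^*(x)\varphi$ and set
\begin{equation}\label{eq:FR}
F_0:=\max_j|\varphi^*(x_j(0))|,\qquad R_0:=\max_j|x_j^\perp(0)|,\qquad \Theta:=R_0(F_0+R_0)+\log n.
\end{equation}

\begin{corollary}\label{cor}
Let Assumptions~\ref{asm:good} and~\ref{asm:nondeg} hold. Then the conclusion of Conjecture~\ref{conj} holds
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item for every prompt with $I_0=\emptyset$, in particular whenever all $\varphi^*(x_i(0))$ have the same strict sign;
\item for almost every prompt with $I_+\neq\emptyset$ and $I_-\neq\emptyset$, in particular for almost every prompt containing two tokens with $\varphi^*(x_i(0))>\sqrt{C_*\Theta}$ and $\varphi^*(x_j(0))<-\sqrt{C_*\Theta}$.
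\end{enumerate}
The constant $C_*$ depends only on the weights.
\end{corollary}

Without restrictions, the conjecture fails.

\begin{theorem}\label{thm:counter}
Conjecture~\ref{conj} is false. More precisely:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For $n=d\geq4$ there is a nonempty open set of triples that satisfy Assumptions~\ref{asm:good} and~\ref{asm:nondeg} with $k=d$, for each of which some prompt makes $z_1,\dots,z_d$ converge to $d$ distinct points. This set contains triples with $Q=K=\Id$.
\item For $d=7$ and $n=16$ there are a good triple with $k=3$ and a nonempty open set of prompts for which the $z_i$ do not approach any three parallel affine subspaces of codimension at least $2$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion of the assumptions.}
Assumption~\ref{asm:good} is the hypothesis of \cite[Theorem~4.2]{emergence}. Assumption~\ref{asm:nondeg} says that the dominant direction, used as a query or as a key, detects every moving mode of $V$. It is generic: if the nonzero eigenvalues of $V$ are simple, it excludes only finitely many proper linear subspaces of matrices $B$. It requires neither symmetry nor full rank of the weights. It does exclude symmetric $V$ of rank at least two with $Q=K=\Id$. The next example shows that part (i) of Theorem~\ref{thm:main} can fail in that case.

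\begin{example}
Let $Q=K=\Id$ and $V=\operatorname{diag}(2,1)$, and take the four tokens $(\pm\alpha,\pm\beta)$ with $\alpha,\beta>0$. This form is preserved, and $\dot\alpha=2\alpha\tanh\alpha^2$, $\dot\beta=\beta\tanh\beta^2$. Both quantities grow exponentially, so $1-\tanh\alpha^2$ and $1-\tanh\beta^2$ are integrable in time. Hence $e^{-2t}\alpha$ and $e^{-t}\beta$ have positive limits. Thus $I_0=\emptyset$, and yet the $z_i$ converge to four distinct points.
\end{example}

\paragraph{Discussion of the main results.}
The bounds on the $x_i$ in Theorem~\ref{thm:main} are stronger than what Conjecture~\ref{conj} asks for. The outer clusters move away exponentially fast, while their diameters grow at most polynomially in all $d$ directions. The number $k$ appears only because $e^{-tV}$ contracts exactly $k$ directions exponentially.

The reason for the polynomial bound is simplest at zero temperature and for invertible $V$. All queries in the cluster $I_+$ point in the direction $\varphi$, so all outputs $m_i$ maximize the same functional $\ell:=\ip{\varphi}{B\,\cdot\,}$ over the cluster. Hence $\ell(V^{-1}(x_i-x_j))$ is conserved. It follows that $\ell(V^{-2}(x_i-x_j))$ grows at most linearly, $\ell(V^{-3}(x_i-x_j))$ at most quadratically, and so on. By Assumption~\ref{asm:nondeg}, these functionals control all coordinates. The argument does not need to know which token leads the cluster, or whether there is a leader at all.

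Theorem~\ref{thm:counter} shows that discarding exceptional weights alone, or exceptional prompts alone, does not save the conjecture. One case is not decided here: generic weights together with generic prompts for which the middle hyperplane is occupied and an outer one is empty.

\section{Related work}\label{sec:related}

\paragraph{Clustering without normalization.}
The closest work is \cite{emergence}, which proves clustering at the boundary of a polytope for $V=\Id$ and the three-hyperplane theorem for good triples. Lemma~\ref{lem:three} is a quantitative form of the latter, and we claim no novelty for its qualitative content. We know of no earlier result that goes beyond codimension one for general good triples. Gaussian token distributions are studied in \cite{castin}, and hardmax attention in \cite{afz,frankwolfe}.

\paragraph{The value spectrum on the sphere.}
With layer normalization, the dynamics take place on the sphere~\cite{perspective}, and the role of the spectrum of $V$ is analyzed in \cite{altafini,kuehn}. The conjectures of \cite{causal} on causal attention are the subject of \cite{nguyen,yi}. These works concern bounded dynamics at a fixed temperature and do not address Conjecture~\ref{conj}.

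\paragraph{Low-temperature analysis.}
The zero-temperature limit of attention on the sphere was identified in \cite{bruno} and quantified in \cite{abrr}. Following \cite{abrr}, we compare attention with its zero-temperature limit, here through an elementary form of the quantitative Laplace principle, a tool that goes back to consensus-based optimization~\cite{fkr}. Both \cite{abrr} and the present paper combine the decay of the ratio of transversal to dominant components with invariants of the limiting flow. Both also express the divergence of the attention field through the covariance of the attention weights. In \cite{abrr} this divergence is bounded from above in order to retain mass, whereas we bound it from below in order to show that a set of prompts has no volume. The eigenvector condition in Assumption~\ref{asm:nondeg} is the observability test of Hautus~\cite{hautus}.

\section{Proof details for the main results}\label{sec:proof}

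Theorem~\ref{thm:main} rests on two estimates. Proposition~\ref{prop:outer} bounds the diameter of the outer clusters. Proposition~\ref{prop:middle} shows that the middle tokens stay polynomially bounded unless the flow expands volume at an enormous rate, which by Lemma~\ref{lem:volume} happens only on a null set. We first show how these statements combine.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Jordan form of $V$ gives $\|\Pi_+e^{-tV}\|\leq Ct^{d-1}e^{-\gamma t}$ for $t\geq1$. Moreover, $\operatorname{dist}(z,\xi+\mathcal E)\leq|\Pi_+z-\xi|$ for all $z,\xi\in\R^d$.

Let $i,j\in I_+$. By Proposition~\ref{prop:outer}, both $|x_i-x_j|$ and $|m_i-x_i|$ are at most $Ct^{d-1}$. Since $\dot z_i=e^{-tV}V(m_i-x_i)$, we obtain
\[
|\Pi_+\dot z_i|+|\Pi_+(z_i-z_j)|\leq Ct^{2d-2}e^{-\gamma t}.
\]
Hence all $\Pi_+z_i$ with $i\in I_+$ converge to one point $\xi_+$ at the stated rate. The same argument applies to $I_-$, which proves (i).

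For (ii), let $\mathcal N$ be the null set of Lemma~\ref{lem:volume}. Outside $\mathcal N$, the second alternative of Proposition~\ref{prop:middle} is impossible. Therefore $|x_i|\leq Ct^{2d-1}$ for $i\in I_0$, and $|\Pi_+z_i|\leq Ct^{3d-2}e^{-\gamma t}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertions in (a) and (b) follow from Theorem~\ref{thm:main}. The two sufficient conditions are contained in Lemma~\ref{lem:three}.
\end{proof}

\subsection{Laplace-type estimates for the outer clusters}

We use the following elementary form of the Laplace principle. See Appendix~\ref{app:laplace} for the proofs of this lemma and the next.

\begin{lemma}\label{lem:laplace}
Let $\theta,y_1,\dots,y_N\in\R^d$, and let $m$ be the average of the $y_j$ with weights proportional to $e^{\ip{\theta}{y_j}}$. Then $\ip{\theta}{m}\geq\max_j\ip{\theta}{y_j}-\log N$. In particular, if $\theta=s(\theta_0+\theta_1)$ with $s>0$, then
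\[
0\leq\max_j\ip{\theta_0}{y_j}-\ip{\theta_0}{m}\leq|\theta_1|\max_{j,l}|y_j-y_l|+\frac{\log N}{s}.
\]
\end{lemma}

Fix $\rho\in(0,\lambda)$ larger than the moduli of all eigenvalues other than $\lambda$, and put
\[
\delta:=\lambda-\rho,\qquad c_0:=\ip{\varphi}{B\varphi},\qquad u_i:=\varphi^*(z_i)=e^{-\lambda t}\varphi^*(x_i),\qquad \bar u_i:=\sum_jP_{ij}u_j.
\]
Then $\dot u_i=\lambda(\bar u_i-u_i)$. Hence $\max_iu_i$ decreases to a limit $a$, and $\min_iu_i$ increases to a limit $b$.

\begin{lemma}\label{lem:three}
Under Assumption~\ref{asm:good}, it holds that
\begin{equation}\label{eq:decomp}
x_i=e^{\lambda t}u_i\varphi+O(e^{\rho t}).
\end{equation}
Each $u_i$ converges. The limit is $a>0$ on $I_+$ and $b<0$ on $I_-$, and $|u_i|\leq Ce^{-\delta t/2}$ on $I_0$. If all $u_i(0)$ have the same strict sign, then $I_0=\emptyset$. Finally, there is $C_*$, depending only on the weights, such that $\pm u_i(0)>\sqrt{C_*\Theta}$ implies $i\in I_\pm$.
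\end{lemma}

The next lemma turns one almost conserved quantity into a bound on all coordinates. We apply it twice, and prove it in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
Let $h$ be a linear functional on $\R^d$ that vanishes on no complex eigenvector of $V$ with nonzero eigenvalue. Let $v_1,\dots,v_N$ be $C^1$ curves on $[t_0,\infty)$, where $t_0\geq1$, and set $r:=1+\max_\alpha|v_\alpha|$. Assume that
\[
\dot v_\alpha=V(w_\alpha+e_\alpha),\qquad |h(w_\alpha)|\leq Ce^{-\delta t}r(t),\qquad |e_\alpha|\leq\kappa(t),
\]
where $w_\alpha(t)$ lies in the convex hull of $0,v_1(t),\dots,v_N(t)$ and $\kappa$ is continuous. Then
\[
r(t)\leq Ct^{d-1}\Bigl(1+\int_{t_0}^t\kappa(s)\de s\Bigr).
\]
\end{lemma}

Together, the three lemmas control the outer clusters; see Appendix~\ref{app:outer}.

\begin{proposition}\label{prop:outer}
Under Assumptions~\ref{asm:good} and~\ref{asm:nondeg}, it holds that $|x_i-x_j|+|m_i-x_i|\leq Ct^{d-1}$ for $t\geq1$ whenever $i,j\in I_+$ or $i,j\in I_-$.
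\end{proposition}

\subsection{Volume estimates for the middle cluster}

Let $J(t):=\log\det D\Phi_t(X)$. Middle tokens can grow quickly only by attending to the outer clusters. Doing so without joining them makes their attention covariance large, and with it the divergence of the vector field. The following dichotomy quantifies this; see Appendix~\ref{app:middle} for the proofs of both statements.

\begin{proposition}\label{prop:middle}
Let Assumptions~\ref{asm:good} and~\ref{asm:nondeg} hold, and let $I_+$ and $I_-$ be nonempty. Then either $|x_i(t)|\leq Ct^{2d-1}$ for all $i\in I_0$ and $t\geq1$, or $J(N)\geq e^{\lambda N}$ for infinitely many integers $N$.
\end{proposition}

\begin{lemma}\label{lem:volume}
For all weights and all prompts outside a null set $\mathcal N$, it holds that $J(N)\leq(nd\|V\|+1)N$ for all sufficiently large integers $N$.
\end{lemma}

\section{Counterexamples}\label{sec:counter}

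\begin{proof}[Proof of Theorem~\ref{thm:counter}(i)]
Consider the triples for which $V$ has eigenvalues $\lambda_1>\dots>\lambda_d>0$ and eigenvectors $\varphi_1,\dots,\varphi_d$ with
\[
\ip{\varphi_i}{B\varphi_i}>0>\ip{\varphi_i}{B\varphi_j}\qquad\text{for }i\neq j.
\]
They form an open set and satisfy both assumptions. The set contains triples with $B=\Id$, because $\R^d$ has a basis with pairwise obtuse angles.

Suppose that at time $t$ we have $|z_i-\varphi_i|\leq e^{-\lambda_1t}$ for all $i$. Then $x_i=e^{\lambda_it}\varphi_i+O(1)$. If $t$ is large, it follows that $L_{ij}\leq0$ for $j\neq i$ and $L_{ii}\geq ce^{2\lambda_dt}$. Consequently,
\[
|\dot z_i|=|e^{-tV}V(m_i-x_i)|\leq\zeta(t):=Ce^{\lambda_1t}\exp(-ce^{2\lambda_dt}),
\]
with constants depending only on the weights. Choose $t_0$ so large that this implication and the bound $\int_t^\infty\zeta\leq\frac12e^{-\lambda_1t}$ hold for all $t\geq t_0$.

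For $T>t_0$, solve backward in time from $z_i(T)=\varphi_i$. By a continuity argument, $|z_i(t)-\varphi_i|\leq\frac12e^{-\lambda_1t}$ on $[t_0,T]$. Along a sequence $T\to\infty$, the values at time $t_0$ converge. The solution through their limit satisfies the same bound for all $t\geq t_0$, and it extends back to time $0$. Thus $z_i\to\varphi_i$ for every $i$. Since subspaces of codimension $d$ are points, three of them do not suffice.
\end{proof}

In the second construction, attention stabilizes the dominant mode. The attention matrix then stays close to a matrix with nonreal spectrum, which amplifies a rotating mode of $V$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(ii)]
Write $x=(f,g,y)\in\R\times\C\times\R^4$, and index the coordinates of $y$ by $\mathbb Z_4$. Set $\mu:=\frac1{16}+\frac{\iu}{2}$ and $(p_0,p_1,p_2,p_3):=(\frac14,\frac38,\frac14,\frac18)$. Define $V(f,g,y):=(f,\mu g,0)$, $Q:=\Id$, and $K:=B$, where
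\[
\ip{x}{Bx'}:=ff'-3f\sum_{s\in\mathbb Z_4}(-1)^sy'_s+\sum_{r,s\in\mathbb Z_4}y_ry'_s\bigl(\log p_{s-r}+2(-1)^{r+s}\bigr).
\]
The triple is good with $\lambda=1$ and $k=3$. The components $y_j$ of the tokens are constant in time, and $P$ does not depend on the $g_j$. The vectors $f\in\R^{16}$ and $g\in\C^{16}$ satisfy $\dot f=Pf$ and $\dot g=\mu Pg$.

\emph{Step 1: the dominant mode is stable.}
Let $f_j^*:=(-1)^j$, and let $y_j^*$ be the unit vector with index $j$ mod $4$. At $(f^*,y^*)$ we have $L_{ij}=\log p_{j-i}$. Hence $P^*_{ij}=p_{j-i}/4$ and $P^*f^*=0$. At this point, $\partial L_{ij}/\partial f_l=-2\delta_{il}f_j^*+\delta_{jl}f_i^*$, so
\[
\frac{\partial(Pf)_i}{\partial f_l}=P^*_{il}+\sum_jP^*_{ij}f^*_j\frac{\partial L_{ij}}{\partial f_l}=-2\delta_{il}+S_{il},\qquad S_{il}:=P^*_{il}(1+f_i^*f_l^*).
\]
The matrix $S$ is stochastic, and therefore $\|e^{t(S-2\Id)}\|_{\infty}\leq e^{-t}$. The difference $v=f-f^*$ solves $\dot v=(S-2\Id)v+O(|v|^2+|y-y^*|)$. By variation of constants, $v$ stays arbitrarily small for all time if $(f(0),y)$ is close enough to $(f^*,y^*)$. Thus there is a neighborhood of $(f^*,y^*)$ on which $\|P(t)-P^*\|\leq\eta:=1/400$ for all $t\geq0$, in the Euclidean operator norm.

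\emph{Step 2: the rotating mode grows too fast.}
The matrix $P^*$ is circulant, hence normal, and its eigenvalues are $1$, $\pm\iu/4$, and $0$. The unit vector $\chi=\frac14((-\iu)^j)_j$ is an eigenvector of $\mu P^*$ whose eigenvalue has real part $1/8$. All other eigenvalues of $\mu P^*$ have real part at most $1/16$. Write $g=\alpha\chi+w$ with $w\perp\chi$. Then
\[
\frac{\mathrm d|\alpha|}{\mathrm dt}\geq\frac{|\alpha|}8-\eta(|\alpha|+|w|),\qquad
\frac{\mathrm d|w|}{\mathrm dt}\leq\frac{|w|}{16}+\eta(|\alpha|+|w|).
\]
Since $(17/16)^2\eta<1/256$, the open cone $|w|<|\alpha|/16$ is forward invariant. Inside it, $|\alpha|$ grows at a rate of at least $1/10>\operatorname{Re}\mu$. We take $g(0)$ in this cone.

The entries of $\chi$ take all four values $\pm\frac14,\pm\frac\iu4$. For every $\sigma\in\C\setminus\{0\}$ we therefore obtain
\begin{equation}\label{eq:diverge}
\max_j\operatorname{Re}\bigl(\bar\sigma e^{-\mu t}g_j\bigr)\geq\Bigl(\frac1{4\sqrt2}-\frac1{16}\Bigr)|\sigma|\,|e^{-\mu t}\alpha|\longrightarrow\infty.
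\end{equation}

\emph{Step 3: conclusion.}
We also require that no five of the $y_j$ lie in an affine hyperplane of $\R^4$, which is an open and dense condition. Suppose that the tokens $z_j=(e^{-t}f_j,e^{-\mu t}g_j,y_j)$ approach three parallel affine subspaces. Let $h$ be a linear functional that vanishes on their common direction. Then the $h(z_j)$ converge, and there are at most three different limits.

By \eqref{eq:diverge}, $h$ does not depend on $g$. Since $e^{-t}f_j\to0$, the $y$-part of $h$ takes at most three values on sixteen points. It takes one of them at least five times, and hence it vanishes. So $h$ is a multiple of the coordinate $f$, and the codimension is at most one.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The codimension conjecture does not hold for all good triples and all prompts. For generic weights, however, the predicted collapse always occurs on the outer hyperplanes. It occurs for all tokens, almost surely, once both outer hyperplanes are occupied. In these cases it is a consequence of a stronger fact: the unscaled clusters widen at most polynomially.

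\paragraph{Extensions and limitations.}
We do not know whether, under Assumption~\ref{asm:nondeg}, the conjecture can fail on a set of prompts of positive measure. By Corollary~\ref{cor}, almost every prompt in such a set would occupy the middle hyperplane and leave an outer one empty. The counterexample in Theorem~\ref{thm:counter}(ii) has this occupation pattern, but it violates Assumption~\ref{asm:nondeg}. Symmetric $V$ with $Q=K=\Id$ and generic prompts also require a different argument. Finally, we have not optimized the polynomial exponents, and we do not treat several heads or layer-dependent weights.

\appendix
\section{Proof details for Theorem~\ref{thm:main}}\label{app}

\subsection{The Laplace principle and the three hyperplanes}\label{app:laplace}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Let $Z=\sum_je^{\ip{\theta}{y_j}}$ and $p_j=e^{\ip{\theta}{y_j}}/Z$. Then
\[
\ip{\theta}{m}=\log Z+\sum_jp_j\log p_j\geq\max_j\ip{\theta}{y_j}-\log N.
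\]
Dividing by $s$ gives $\ip{\theta_0}{y_j-m}\leq\ip{\theta_1}{m-y_j}+(\log N)/s$ for every $j$. The second claim follows because $m$ lies in the convex hull of the $y_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
In this proof, $C'$ denotes constants that depend only on the weights. The subspace $\ker\varphi^*$ is invariant under $V$, and it carries a norm for which $V$ has operator norm at most $\rho$. Since $\dot x_i^\perp=V\sum_jP_{ij}x_j^\perp$, Gr\"onwall's inequality gives $|x_i^\perp(t)|\leq C'R_0e^{\rho t}$. This proves \eqref{eq:decomp}.

As $|u_i|\leq F_0$, it follows that
\[
|e^{-2\lambda t}L_{ij}-c_0u_iu_j|\leq C'R_0(F_0+R_0)e^{-\delta t}.
\]
Lemma~\ref{lem:laplace} with $\theta=B^\top x_i$ states that $\sum_jP_{ij}L_{ij}\geq\max_jL_{ij}-\log n$. Therefore
\begin{equation}\label{eq:ulaplace}
u_i\bar u_i\geq\max_ju_iu_j-\varepsilon(t),\qquad\varepsilon(t):=C'\Theta e^{-\delta t}.
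\end{equation}
In particular, $\frac{\mathrm d}{\mathrm dt}u_i^2=2\lambda(u_i\bar u_i-u_i^2)\geq-2\lambda\varepsilon$. Hence the bounded function $u_i^2-\frac{2\lambda}\delta\varepsilon$ is nondecreasing. So $u_i^2$ converges, and by continuity $u_i$ converges as well.

If the limit is zero, monotonicity gives $u_i^2\leq\frac{2\lambda}\delta\varepsilon\leq Ce^{-\delta t}$. If $u_i(0)^2>\frac{2\lambda}\delta\varepsilon(0)=:C_*\Theta$, monotonicity keeps $u_i$ away from zero, so it keeps its sign.

If $u_i\to u>0$, then $u\leq a$, and \eqref{eq:ulaplace} gives $\dot u_i\geq\lambda(a-u_i-\varepsilon/u_i)$ for large $t$. The right-hand side tends to $\lambda(a-u)$, which forces $u=a$. Negative limits are treated in the same way. Finally, if all $u_i(0)$ are positive, then $b\geq\min_iu_i(0)>0$ and $I_0=\emptyset$. The case of negative signs is symmetric.
\end{proof}

\subsection{From one almost conserved quantity to all coordinates}\label{app:chain}

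\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Split $\R^d=W_0\oplus W_1$ into invariant subspaces on which $V$ is nilpotent and invertible, respectively. Let $d_0,d_1$ be their dimensions and $\pi_0,\pi_1$ the associated projections. Let $A$ be the inverse of $V$ on $W_1$, extended by zero on $W_0$, so that $AV=\pi_1$. Put $h_s:=h\circ A^s$ for $1\leq s\leq d_1$.

By the Cayley--Hamilton theorem, the common kernel of the $h_s$ in $W_1$ is invariant under $A$. If it were nontrivial, its complexification would contain an eigenvector of $A$. This would be an eigenvector of $V$ with nonzero eigenvalue on which $h$ vanishes, contrary to the hypothesis. Thus
\begin{equation}\label{eq:span}
|v|\leq C|\pi_0v|+C\sum_{s=1}^{d_1}|h_s(v)|\qquad\text{for all }v\in\R^d.
\end{equation}

Define the nondecreasing function
\[
E(t):=1+\int_{t_0}^t\kappa(\tau)\de\tau+\int_{t_0}^te^{-\delta\tau}r(\tau)\de\tau.
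\]
We first consider $M_s:=\max_\alpha|V^s\pi_0v_\alpha|$. We have $M_{d_0}=0$, and the equation for $v_\alpha$ gives $M_s(t)\leq CE(t)+\int_{t_0}^tM_{s+1}$. By downward induction, $M_0\leq Ct^{d_0-1}E$ if $d_0\geq1$. If $d_0=0$, then $M_0=0$.

Next we consider $H_s:=\max_\alpha|h_s(v_\alpha)|$. Since
\[
\frac{\mathrm d}{\mathrm dt}h_1(v_\alpha)=h(w_\alpha)-h(\pi_0w_\alpha)+h(\pi_1e_\alpha),
\]
we obtain $H_1\leq Ct^{d_0}E$. For $s\geq2$ we have $\frac{\mathrm d}{\mathrm dt}h_s(v_\alpha)=h_{s-1}(w_\alpha+e_\alpha)$, so $H_s(t)\leq CE(t)+\int_{t_0}^tH_{s-1}$. By induction, $H_s\leq Ct^{d_0+s-1}E$.

Now \eqref{eq:span} yields $r\leq Ct^{d-1}E$. Inserting this into the definition of $E$ gives
\[
E(t)\leq1+\int_{t_0}^t\kappa(\tau)\de\tau+C\int_{t_0}^te^{-\delta\tau}\tau^{d-1}E(\tau)\de\tau.
\]
The function $e^{-\delta\tau}\tau^{d-1}$ is integrable. Gr\"onwall's inequality therefore gives $E(t)\leq C(1+\int_{t_0}^t\kappa)$, and the claim follows.
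\end{proof}

\subsection{The outer clusters}\label{app:outer}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
The dynamics commute with $X\mapsto-X$, so it suffices to treat $I_+$. It also suffices to consider $t\geq t_0$ for a large $t_0\geq1$.

For $i\in I_+$ and $l\notin I_+$, Lemma~\ref{lem:three} gives
\[
L_{il}-L_{ii}=e^{2\lambda t}\bigl(c_0u_i(u_l-u_i)+o(1)\bigr)\leq-ce^{2\lambda t}.
\]
Let $\tilde m_i$ be the average of the tokens $x_j$, $j\in I_+$, with weights proportional to $e^{L_{ij}}$. Then
\begin{equation}\label{eq:leak}
|m_i-\tilde m_i|\leq Ce^{\lambda t}\exp(-ce^{2\lambda t}).
\end{equation}

Put $\ell:=\ip{\varphi}{B\,\cdot\,}$ and $r:=1+\max_{i,j\in I_+}|x_i-x_j|$. By \eqref{eq:decomp}, the query of a token $i\in I_+$ has the form
\[
B^\top x_i=s_i(B^\top\varphi+\theta_i),\qquad s_i=e^{\lambda t}u_i\geq ce^{\lambda t},\qquad|\theta_i|\leq Ce^{-\delta t}.
\]
Lemma~\ref{lem:laplace} gives $0\leq\max_{l\in I_+}\ell(x_l)-\ell(\tilde m_i)\leq Ce^{-\delta t}r$. The maximum does not depend on $i$. Hence
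\[
|\ell(\tilde m_i-\tilde m_j)|\leq Ce^{-\delta t}r\qquad\text{for all }i,j\in I_+.
\]

We apply Lemma~\ref{lem:chain} with $h=\ell$ to the curves $v_{ij}=x_i-x_j$, where $i,j\in I_+$. We take $w_{ij}=\tilde m_i-\tilde m_j$, which is a convex combination of these curves. The functional $\ell$ is admissible by Assumption~\ref{asm:nondeg}, and the error $\kappa$ is integrable by \eqref{eq:leak}. Thus $r\leq Ct^{d-1}$. Since $|\tilde m_i-x_i|\leq r$, the bound on $|m_i-x_i|$ follows from \eqref{eq:leak}.
\end{proof}

\subsection{The middle cluster}\label{app:middle}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
We may assume $I_0\neq\emptyset$. For $i\in I_0$ set $p_i^\pm:=\sum_{j\in I_\pm}P_{ij}$ and $q_i:=p_i^++p_i^-$. Put $q:=\sum_{i\in I_0}q_i$ and $r:=1+\max_{i\in I_0}|x_i|$. Lemma~\ref{lem:three} gives $a>0>b$ and
\begin{equation}\label{eq:rapriori}
r(t)\leq Ce^{(\lambda-\delta/2)t}.
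\end{equation}
All estimates below hold for $t\geq t_0$, where $t_0\geq1$ is large enough.

\emph{Step 1: middle tokens never commit to an outer cluster.}
Choose $p_*\in(0,1)$ with $p_*a+(1-p_*)b\geq a/2$ and $p_*b+(1-p_*)a\leq b/2$. We claim that
\begin{equation}\label{eq:commit}
p_i^\pm\leq p_*\qquad\text{for all }i\in I_0.
\end{equation}
The derivative of $\log\bigl(p_i^+/(1-p_i^+)\bigr)$ is a convex combination of the quantities $\dot L_{ij}-\dot L_{il}$ with $j\in I_+$ and $l\notin I_+$. By \eqref{eq:decomp} and \eqref{eq:rapriori},
\[
\dot L_{ij}-\dot L_{il}=\ip{Vm_i}{B(x_j-x_l)}+\ip{x_i}{BV(m_j-m_l)}
=e^{2\lambda t}\bigl(\lambda c_0\bar u_i(u_j-u_l)+o(1)\bigr).
\]
Here $u_j-u_l\geq a/2$, and $\bar u_i\geq a/4$ whenever $p_i^+\geq p_*$. So $p_i^+$ is increasing whenever $p_i^+\geq p_*$. If this happened at one time $t\geq t_0$, it would hold at all later times. Then $\dot u_i\geq\lambda(a/4-u_i)$ from that time on, contradicting $u_i\to0$. The argument for $p_i^-$ is symmetric.

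\emph{Step 2: growth requires attention to the outer clusters.}
Put $\ell':=\ip{\cdot}{B\varphi}$, and let $i\in I_0$ and $j\in I_+$. By \eqref{eq:commit}, at each time some $l\notin I_+$ has $P_{il}\geq(1-p_*)/n$. Hence
\[
C\geq\log\frac{P_{ij}}{P_{il}}=L_{ij}-L_{il}=e^{\lambda t}(u_j-u_l)\ell'(x_i)+O(re^{\rho t}).
\]
This gives $\ell'(x_i)\leq Ce^{-\delta t}r$. Using $I_-$ in place of $I_+$ gives the same bound for $-\ell'(x_i)$.

We apply Lemma~\ref{lem:chain} with $h=\ell'$ to the curves $x_i$, $i\in I_0$. We take $w_i=\sum_{j\in I_0}P_{ij}x_j$ and $\kappa=Cqe^{\lambda t}$. It follows that
\begin{equation}\label{eq:rU}
r(t)\leq Ct^{d-1}U(t),\qquad U(t):=1+\int_{t_0}^tq(s)e^{\lambda s}\de s.
\end{equation}

\emph{Step 3: a lower bound on the divergence.}
We have $\nabla_{x_i}L_{ij}=Bx_j+\delta_{ij}B^\top x_i$, and therefore
\[
D_{x_i}m_i=P_{ii}\Id+\sum_jP_{ij}(x_j-m_i)(Bx_j)^\top+P_{ii}(x_i-m_i)(B^\top x_i)^\top.
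\]
Let $G(v):=\ip{Bv}{Vv}$. By Liouville's formula, $\dot J=\sum_i\Delta_i$, where
\begin{equation}\label{eq:div}
\Delta_i:=\operatorname{tr}(VD_{x_i}m_i)=P_{ii}\operatorname{tr}V+\frac12\sum_{j,l}P_{ij}P_{il}G(x_j-x_l)+P_{ii}\ip{x_i}{BV(x_i-m_i)}.
\end{equation}
Note that $G(\varphi)=\lambda c_0>0$. If $j$ and $l$ belong to different sets among $I_+,I_-,I_0$, then \eqref{eq:decomp} gives $G(x_j-x_l)\geq ce^{2\lambda t}$. If they belong to the same set, then $|G(x_j-x_l)|\leq C(r^2+t^{2d-2})$, by Proposition~\ref{prop:outer} and the definition of $r$.

For $i\in I_\pm$, the last term in \eqref{eq:div} is $O(t^{d-1}e^{\lambda t})$ by Proposition~\ref{prop:outer}. For $i\in I_0$, it is $O(r^2+rq_ie^{\lambda t})$. In the latter case, by \eqref{eq:commit}, the pairs $(j,l)$ from different sets have total weight at least
\[
p_i^+(1-p_i^+)+p_i^-(1-p_i^-)\geq(1-p_*)q_i.
\]
Their contribution $cq_ie^{2\lambda t}$ absorbs $O(rq_ie^{\lambda t})$ thanks to \eqref{eq:rapriori}. Summing over $i$, we arrive at
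\begin{equation}\label{eq:Jdot}
\dot J\geq cqe^{2\lambda t}-C\bigl(r^2+t^{d-1}e^{\lambda t}\bigr).
\end{equation}

\emph{Step 4: the dichotomy.}
If $N^{-d}U(N)$ is bounded over the integers $N\geq t_0$, then $U(t)\leq Ct^d$ by monotonicity. In this case \eqref{eq:rU} gives the first alternative.

Otherwise, there are infinitely many integers $N$ at which $N^{-d}U(N)$ exceeds all its earlier values, and these record values tend to infinity. At such an $N$ we have $U(N-1)\leq(1-1/N)^dU(N)$, and hence $U(N)-U(N-1)\geq U(N)/N$. Thus
\[
\int_{t_0}^Nqe^{2\lambda s}\de s\geq e^{\lambda(N-1)}\frac{U(N)}N.
\]
Multiplying \eqref{eq:rapriori} and \eqref{eq:rU} gives
\[
\int_{t_0}^Nr^2\de s\leq CN^{d-1}e^{(\lambda-\delta/2)N}U(N).
\]
Integrating \eqref{eq:Jdot}, we obtain
\[
J(N)\geq-C+e^{\lambda N}\Bigl[\Bigl(\frac cN-CN^{d-1}e^{-\delta N/2}\Bigr)U(N)-CN^{d-1}\Bigr].
\]
The square bracket tends to infinity along the record times, because $N^{-d}U(N)$ does. This is the second alternative.
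\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Let $\mathcal K_R:=\{X:\max_i|x_i|\leq R\}$. Each $m_i$ is a convex combination of the tokens, so $\Phi_t(\mathcal K_R)\subset\mathcal K_{Re^{\|V\|t}}$. The change of variables formula gives
\[
\int_{\mathcal K_R}e^{J(N)}\de X=\operatorname{vol}\bigl(\Phi_N(\mathcal K_R)\bigr)\leq e^{nd\|V\|N}\operatorname{vol}(\mathcal K_R).
\]
Hence the series $\sum_{N\geq1}e^{J(N)-(nd\|V\|+1)N}$ is integrable over every $\mathcal K_R$, and so it is finite almost everywhere. Wherever it is finite, its terms are eventually at most one.
\end{proof}

\end{document}
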